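# Finite braided tensor categories with an arbitrary Lagrangian subcategory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelaki proved that a finite non-degenerate braided tensor category in characteristic $p$ with a Tannakian Lagrangian subcategory is the Drinfeld center of a twisted category of sheaves on a finite group scheme. For $p\ge5$ we remove the Tannakian hypothesis: a non-degenerate category with any Lagrangian subcategory is a Drinfeld center, up to one of Kitaev's sixteen categories. The main step is that $\mathrm{Ver}_{p^n}^+$ has only one minimal extension. For $n=1$ this answers a question of Gelaki and Ostrik. We also extend Gelaki's cohomological classification to categories fibered over $\mathrm{Ver}_p^+$, and we show that the main theorem fails for $p=2$.

## 1. Results

Let $k$ be algebraically closed of characteristic $p>0$. Tensor categories are finite unless stated otherwise, $d$ denotes Frobenius–Perron dimension, and $\mathcal K'$ denotes the centralizer of $\mathcal K$. A *minimal extension* of a symmetric tensor category $\mathcal E$ is a non-degenerate braided tensor category $\mathcal D\supset\mathcal E$ in which $\mathcal E$ is *Lagrangian*, meaning $\mathcal E'=\mathcal E$. Let $\mathrm{Mext}(\mathcal E)$ be the set of minimal extensions, up to braided equivalence compatible with the embeddings of $\mathcal E$.

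### Previous results

In characteristic zero, $\mathrm{Mext}(\mathrm{Rep}\,G)=H^3(G,k^\times)$ [DGNO, LKW], and $\mathrm{sVec}$ has sixteen minimal extensions [K, DGNO]. Further super-Tannakian cases are treated in [GS, Ni].

In characteristic $p$, Gelaki [G] proved that the minimal extensions of $\mathrm{Rep}\,G$, for a finite group scheme $G$, are the centers $Z(\mathrm{Coh}(G,\omega))$ with $\omega\in H^3(G,\mathbb G_m)$. For odd $p$, Yadav, Wang and Zhang [YWZ] proved that a non-degenerate category of dimension $p^{2r}$ with only one simple object is a center.

In characteristic $p$ there are also the Verlinde categories $\mathrm{Ver}_{p^n}$ of [BEO]. For odd $p$ they factor as $\mathrm{Ver}_{p^n}^+\boxtimes\mathrm{sVec}$. Every finite symmetric tensor category has a symmetric tensor functor to some $\mathrm{Ver}_{p^n}$ [CF, OAI]. Already the first new case was open: Gelaki and Ostrik [GO, §3.3] ask whether every minimal extension of $\mathrm{Ver}_p^+$ is equivalent to $Z(\mathrm{Ver}_p^+)$.

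### New results

Call $\mathcal E$ *even* if it has a symmetric tensor functor to some $\mathrm{Ver}^+_{p^n}$. Tannakian categories are even.

**Theorem 1.** *Let $p\ge5$. Let $\mathcal D$ be a non-degenerate braided tensor category with an arbitrary Lagrangian subcategory $\mathcal E$.*

*(a) If $\mathcal E$ is even, then $\mathcal D\simeq Z(\mathcal C)$ for some tensor category $\mathcal C$.*

*(b) Otherwise, $\mathcal D\boxtimes\mathcal I^{\rm rev}\simeq Z(\mathcal C)$ for some tensor category $\mathcal C$ and one of the sixteen minimal extensions $\mathcal I$ of $\mathrm{sVec}$.*

**Theorem 2.** *Let $p\ge5$ and $n\ge1$.*

*(a) The only minimal extension of $\mathrm{Ver}^+_{p^n}$ is $Z(\mathrm{Ver}^+_{p^n})$.*

*(b) The category $\mathrm{Ver}_{p^n}$ has exactly sixteen minimal extensions, namely $Z(\mathrm{Ver}^+_{p^n})\boxtimes\mathcal I$ for $\mathcal I\in\mathrm{Mext}(\mathrm{sVec})$.*

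Next let $F:\mathcal E\to\mathcal V$ be a surjective symmetric tensor functor. Its right adjoint sends $\mathbf 1$ to a commutative algebra $A\in\mathcal E$. The algebras $C^j=\mathrm{Hom}(\mathbf 1,A^{\otimes(j+1)})$ form the cosimplicial Amitsur algebra. Put
$$H^3(F,\mathbb G_m)=H^3\big((C^\bullet)^\times\big).$$
Let $\mathcal T$ be the tensor category of $A$-bimodules in $\mathcal E$. The algebra $C^j$ acts on $N_1\otimes_A\cdots\otimes_AN_j$. For a normalized 3-cocycle $\omega$, let $\mathcal T^\omega$ be $\mathcal T$ with its associator multiplied by $\omega$.

**Theorem 3.** *Suppose that $\mathcal V=\mathrm{Vec}$, or that $p\ge5$ and $\mathcal V=\mathrm{Ver}_p^+$. Then $\omega\mapsto Z(\mathcal T^\omega)$ is a bijection $H^3(F,\mathbb G_m)\to\mathrm{Mext}(\mathcal E)$.*

For $\mathcal V=\mathrm{Vec}$ we have $\mathcal E=\mathrm{Rep}\,G$, $C^j=\mathcal O(G^j)$ and $\mathcal T^\omega=\mathrm{Coh}(G,\omega)$. So this case recovers Gelaki's main theorem.

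**Proposition 4.** *For $p=2$ there is a non-degenerate braided tensor category of dimension $4$ which has a Lagrangian subcategory and is not a center.*

We do not decide whether Theorems 1 and 2 hold for $p=3$.

The proof of Theorem 2(a) finds, in any minimal extension, a non-split extension $M$ of $\mathfrak{sl}_2$ by $\mathbf 1$. A single scalar $\lambda$ obstructs building a commutative algebra from $M$. The braid relation shows that $\lambda$ is the divergence of an invariant vector field on an infinitesimal neighborhood of $1\in SL_2$. In characteristic $p$ this forces $\lambda=0$. Passing to local modules then lowers $n$.

## 2. Tools

We use [EGNO] and the following facts.

**(F1)** [S] If $\mathcal D$ is non-degenerate and $\mathcal K$ is a tensor subcategory, then $d(\mathcal K)d(\mathcal K')=d(\mathcal D)$ and $\mathcal K''=\mathcal K$. So a symmetric subcategory $\mathcal E$ is Lagrangian exactly when $d(\mathcal E)^2=d(\mathcal D)$. A center $Z(\mathcal C)$ is non-degenerate of dimension $d(\mathcal C)^2$.

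**(F2)** A simple algebra in a tensor category is exact [CSZ, Theorem 7.1]. Let $A$ be a simple commutative algebra in a braided tensor category $\mathcal D$. By [SY], its modules form a tensor category $\mathcal D_A$ of dimension $d(\mathcal D)/d(A)$. If $\mathcal D$ is non-degenerate, so is the category $\mathcal D_A^{\rm loc}$ of local modules, and
$$d(\mathcal D_A^{\rm loc})=d(\mathcal D)/d(A)^2,\qquad Z(\mathcal D_A)\simeq\mathcal D\boxtimes(\mathcal D_A^{\rm loc})^{\rm rev}.$$
Here $\mathcal D$ maps to the center by the free module functor. Call $A$ *Lagrangian* if $\mathcal D_A^{\rm loc}=\mathrm{Vec}$. A simple commutative algebra $L$ in $\mathcal D_A^{\rm loc}$ is also one in $\mathcal D$, and $(\mathcal D_A^{\rm loc})_L^{\rm loc}=\mathcal D_L^{\rm loc}$.

**(F3)** [EGNO, §§8.8, 8.12; SY] A surjective central tensor functor $\mathcal D\to\mathcal C$ with right adjoint $I$ is equivalent to the free module functor of the simple commutative algebra $I(\mathbf 1)$. For the forgetful functor $Z(\mathcal C)\to\mathcal C$ this algebra is Lagrangian.

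In particular, a surjective symmetric tensor functor $\mathcal E\to\mathcal F$ identifies $\mathcal F$ with some $\mathcal E_A$. Comparing dimensions gives
$$\mathcal D\in\mathrm{Mext}(\mathcal E)\ \Longrightarrow\ \mathcal D_A^{\rm loc}\in\mathrm{Mext}(\mathcal F).\tag{1}$$

Let $R$ be a commutative algebra in a symmetric tensor category $\mathcal E$. Call a finite $\mathcal E$-module category $\mathcal M$ *$R$-linear* if its objects carry natural actions $R\otimes X\to X$, with the action on $E\otimes X$ induced from that on $X$. Then $N\otimes_RX$ is defined for $N\in\mathcal E_R$. Call $X$ *flat* if $-\otimes_RX$ is exact. In our applications $\mathcal M$ lies in a tensor category, so $d$ is defined on it and $d(E\otimes X)=d(E)d(X)$.

**Lemma 2.1.** *Let $P\in\mathcal M$ and $r\ge0$. Suppose $d(N\otimes_RP)=r\,d(N)$ for every simple $R$-module $N$. Then $d(P)\le r\,d(R)$, and equality implies that $P$ is flat.*

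*Proof.* The function $r\,d(N)-d(N\otimes_RP)$ vanishes on simple modules and is superadditive on short exact sequences. So it is non-negative. If it vanishes on $R$, it vanishes on all free modules $E\otimes R$, hence on their quotients, hence everywhere. Then $d(-\otimes_RP)$ is additive, so the right exact functor $-\otimes_RP$ is exact. ∎

**Lemma 2.2.** *Let $\mathfrak n\subset R$ be a nilpotent ideal, and let $\mathcal M_0\subset \mathcal M$ consist of the objects killed by $\mathfrak n$. Suppose $P$ is flat and $\Psi=-\otimes_RP$ restricts to an equivalence $\mathcal E_{R/\mathfrak n}\to\mathcal M_0$. Then $\Psi:\mathcal E_R\to\mathcal M$ is an equivalence, with inverse $\Phi=\underline{\mathrm{Hom}}(P,-)$.*

*Proof.* Let $Q\in\mathcal E$ be projective and let $X\to Q\otimes P$ be a projective cover. Modulo $\mathfrak n$ this map is an essential surjection onto a projective object of $\mathcal M_0$, so it is an isomorphism. Hence $\mathfrak n^jX/\mathfrak n^{j+1}X$ is a quotient of $(\mathfrak n^j/\mathfrak n^{j+1})\otimes_R(Q\otimes P)$. By flatness, the length of $X$ is at most that of $Q\otimes P$.

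Thus $Q\otimes P$ is projective for every projective $Q$, so $\Phi$ is exact. The adjoint functors $\Psi$ and $\Phi$ preserve the property of being killed by $\mathfrak n$. Their unit and counit are therefore invertible on objects killed by $\mathfrak n$, and by exactness on all objects. ∎

## 3. The Verlinde categories

In Sections 3–5 let $p\ge5$ and $\mathcal V=\mathrm{Ver}^+_{p^n}$. Set $\mathrm{Ver}^+_{p^0}=\mathrm{Vec}$.

Let $V$ be the standard representation of $G=SL_2$. Write $\nabla(j)=S^jV$, and let $L(j)$ and $T(j)$ be the simple and indecomposable tilting modules of highest weight $j$. Let $\mathfrak g=\mathfrak{sl}_2$, identified with its dual by the trace form $\beta$. For the representation theory of $G$ we refer to [J]. We need the following results from [BEO, Theorem 1.3 and §§3–4].

**(V1)** There is a full symmetric monoidal functor $\Sigma:\mathrm{Tilt}\,G\to\mathrm{Ver}_{p^n}$. It kills $T(j)$ for $j\ge p^n-1$, and it is fully faithful on sums of the $T(j)$ with $j\le p^n-2$. The indecomposable projectives are the $\Sigma T(j)$ with $p^{n-1}-1\le j\le p^n-2$.

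**(V2)** We have $\Sigma V=W\otimes\Pi$, where $W\in\mathcal V$ and $\Pi$ is the odd line. Also $d(W)=2\cos(\pi/p^n)$ and $d(\mathcal V)=p^n/(4\sin^2(\pi/p^n))$.

**(V3)** Every tensor functor out of $\mathcal V$, braided or not, is an embedding. The tensor subcategories of $\mathrm{Ver}_{p^n}$ are $\mathrm{Ver}^+_{p^m}$ and $\mathrm{Ver}^+_{p^m}\boxtimes\mathrm{sVec}$ for $0\le m\le n$.

We also write $V$ and $\mathfrak g$ for their images under $\Sigma$. Since $V$ generates $\mathrm{Ver}_{p^n}$ and $V\otimes V=\mathbf 1\oplus\mathfrak g$, the object $\mathfrak g$ generates $\mathcal V$. We have $\Lambda^2\mathfrak g\cong\mathfrak g$ and $\Lambda^3\mathfrak g\cong\mathbf 1$. Fullness gives
$$\mathrm{Hom}(\mathbf 1,\mathfrak g)=\mathrm{Hom}(S^2\mathfrak g,\mathfrak g)=0,\qquad \mathrm{End}(\mathfrak g)=k,\qquad \mathrm{Hom}(S^2\mathfrak g,\mathbf 1)=k\beta.\tag{2}$$

For $n=1$, the next two lemmas are known; see [E] and [GO, §2].

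**Lemma 3.1.** *The following hold in $\mathcal V$.*

*(a) $S^j\mathfrak g=0$ for $j\ge p^n-2$, and $d(S\mathfrak g)=d(\mathcal V)$.*

*(b) For $X=\mathbf 1\oplus\mathfrak g$ and $j\ge1$, the Koszul sequence*
$$\Lambda^3X\otimes S^{j-3}X\to\Lambda^2X\otimes S^{j-2}X\to X\otimes S^{j-1}X\to S^jX\to0$$
*is exact.*

*(c) For $i=1,2$ we have $\mathrm{Ext}^i(\mathbf 1,S^j\mathfrak g)=0$ if $j\le p$, and $\mathrm{Ext}^i(\mathbf 1,\mathfrak g\otimes S^j\mathfrak g)=0$ if $j\le p-1$.*

*Proof.* Put $N=p^n$. We first extend $\Sigma$; compare [Ne]. It induces a symmetric monoidal triangulated functor
$$D^b(\mathrm{Rep}\,G)=K^b(\mathrm{Tilt}\,G)\to D^b(\mathrm{Ver}_{p^n}).$$
Call a module *admissible* if its image is concentrated in degree zero. Admissible modules are closed under extensions, tensor products and summands. Bounded exact sequences of admissible modules remain exact under $\Sigma$.

For $b<p$ and $i<n$, the module $L(b)^{(i)}\otimes T(p^i-1)$ is tilting by Donkin's formula, and $\Sigma T(p^i-1)\ne0$. So the Frobenius twist $L(b)^{(i)}$ is admissible. By Steinberg's tensor product theorem, every module with weights at most $N-1$ is admissible.

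(a), (b). The Segre ring $\bigoplus_j\nabla(j)^{\otimes2}=S(V\otimes V)/(\det)$ is free over $S\mathfrak g$, with invariant generators in degrees $0$ and $1$. Hence, as $G$-modules,
$$\nabla(j)\otimes\nabla(j)\cong S^j\mathfrak g\oplus S^{j-1}\mathfrak g.\tag{3}$$
So $S^j\mathfrak g$ is admissible for $j<N$, and the Koszul complexes of $\mathfrak g$ in degrees $0<j<N$ remain exact under $\Sigma$. By induction, $\Sigma(S^j\mathfrak g)=S^j(\Sigma\mathfrak g)$ for $j<N$.

Since $\Sigma$ kills $\nabla(N-1)=T(N-1)$, formula (3) gives $S^{N-2}\mathfrak g=0$ in $\mathcal V$. For $j\ge N$ the last three terms of the Koszul sequence of $\mathfrak g$ therefore vanish. This proves (b) with $\mathfrak g$ in place of $X$, and the Künneth formula gives (b).

The sequences $0\to\nabla(j-1)\to V\otimes\nabla(j)\to\nabla(j+1)\to0$ give $d(\Sigma\nabla(j-1))=\sin(j\pi/N)/\sin(\pi/N)$ for $j\le N$. By (3),
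$$d(S\mathfrak g)=\sum_{j<N,\ j\text{ odd}}\frac{\sin^2(j\pi/N)}{\sin^2(\pi/N)}=\frac N{4\sin^2(\pi/N)}=d(\mathcal V).$$

(c). For $n=1$ the category is semisimple, so let $n\ge2$. By (3), the $G$-modules in question have good filtrations and weights at most $2p\le N-2$. It suffices to prove that $\mathrm{Ext}^i(\mathbf 1,\Sigma\nabla(m))=0$ for $i=1,2$ and $m\le N-2$.

Put $r=n-1$ and $s=p^r$. The modules $Q_a=T(2s-2-a)$, $0\le a<s$, restrict to the projective covers of the $L(a)$ over the Frobenius kernel $G_r$. Let $Y$ be a $G$-module with weights less than $(j+1)s$, where $j\le p-2$. Evaluation is a surjection
$$\bigoplus_aQ_a\otimes\mathrm{Hom}_{G_r}(Q_a,Y)\to Y.$$
Each multiplicity space has composition factors $L(b)^{(r)}$ with $b\le j$, so it is semisimple. By Donkin's formula, the source is a sum of modules $T(e)$ with $s-1\le e\le(j+2)s-2$.

Apply this to $k$ and its successive kernels, with $j=0,1,2,3$. We get an exact sequence $T_3\to T_2\to T_1\to T_0\to k\to0$ with all weights at most $5s-2\le N-2$. By (V1), its image under $\Sigma$ begins a projective resolution of $\mathbf 1$.

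The module $\nabla(m)$ has a finite left resolution by tilting modules of weights at most $m$, whose kernels have good filtrations. Both $\mathrm{Hom}_G(T_j,-)$ and $\mathrm{Hom}(\Sigma T_j,\Sigma-)$ are exact on this resolution. They agree on its tilting terms by (V1), so they agree on $\nabla(m)$. As the $T_j$ are acyclic for $\mathrm{Hom}_G(-,\nabla(m))$, we obtain
$$\mathrm{Ext}^i(\mathbf 1,\Sigma\nabla(m))=\mathrm{Ext}^i_G(k,\nabla(m))=0\qquad(i=1,2).\qquad∎$$

Let $H=\int^{X\in\mathcal V}X^*\otimes X$, the coordinate ring of the fundamental group of $\mathcal V$. It is a commutative Hopf algebra with $d(H)=d(\mathcal V)$ [S]. Let $\mathfrak m$ be its augmentation ideal and put $H_j=H/\mathfrak m^{j+1}$.

The coalgebra $W^*\otimes W=V^*\otimes V=\mathbf 1\oplus\mathfrak g$ is the image under $\Sigma$ of the coalgebra of linear functions of a $2\times2$ matrix $g$. The functions $\mathrm{tr}(g)$ and $\mathrm{tr}(xg)$, $x\in\mathfrak g$, define morphisms
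$$\tau:\mathbf 1\to H,\qquad\xi:\mathfrak g\to H.$$
They generate $H$, because $W$ generates $\mathcal V$.

We abbreviate morphisms by formulas with elements. In them $\sum e_i\otimes e_i$ is the copairing of $\beta$. Put $q=\sum\xi(e_i)^2$. For $2\times2$ matrices, $\det=\tau^2/4-q/2$. This is an identity between morphisms of tilting modules, so $\Sigma$ preserves it. The coaction of $H$ preserves the symplectic form on $V$, so $\det=1$ in $H$. Thus
$$\tau^2-4=2q.\tag{4}$$

**Lemma 3.2.** *The ideal $\mathfrak m$ is nilpotent, and $\xi$ induces an isomorphism $S\mathfrak g\cong\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$.*

*Proof.* By (4), $H/(\xi)$ is a quotient of $k[\tau]/(\tau^2-4)$. The point $\tau=2$ is the counit. A point $\tau=-2$ would give a tensor automorphism of $\mathrm{id}_{\mathcal V}$ acting by $-1$ on $W$. But $\Pi$ is a subquotient of an odd tensor power of $V$, so $\mathbf 1$ is a subquotient of an odd tensor power of $W$. No such automorphism exists, and so $\mathfrak m=(\xi)$.

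By Lemma 3.1(a), $\mathfrak m$ is nilpotent. The map from $S\mathfrak g$ is then a surjection between objects of equal dimension. ∎

Let $\mathrm{pr}:H=\mathbf 1\oplus\mathfrak m\to\mathfrak m/\mathfrak m^2=\mathfrak g$ be the projection. Then $\partial=(\mathrm{pr}\otimes1)\Delta:H\to\mathfrak g\otimes H$ is a derivation. Write $\partial_x$ for its contraction with $x\in\mathfrak g$. Since $\partial$ lowers $\mathfrak m$-adic order by at most one, we can define
$$\mathrm{div}:\mathrm{Hom}(\mathfrak g,H_{p-2})\to\mathrm{Hom}(\mathbf 1,H_{p-3}),\qquad\mathrm{div}f=\sum\partial_{e_i}f(e_i).$$

**Lemma 3.3.** *The image of $\mathrm{div}$ contains no nonzero constant.*

*Proof.* Put $t=\tau-2$ and $h=(p-3)/2$. By (4), $t$ lies in $\mathfrak m^2$ and has leading term $q/2$.

For $j\le p-2$ the $G$-module $S^j\mathfrak g$ is tilting, with good filtration factors $\nabla(2j),\nabla(2j-4),\dots$. By fullness, $\mathrm{Hom}_{\mathcal V}(\mathfrak g,S^j\mathfrak g)$ is zero for even $j$ and is spanned by $q^{(j-1)/2}\xi$ for odd $j$. So $\mathrm{Hom}(\mathfrak g,H_{p-2})$ is spanned by the $t^j\xi$ with $0\le j\le h$.

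The $G$-module $S^{p-3}\mathfrak g$ has weights less than $2p-2$. By the linkage principle, $kq^h$ is a direct summand of it. So $q^h\neq0$ in $\mathcal V$, and $t$ generates a subalgebra $k[t]/(t^{h+1})$ of $\mathrm{Hom}(\mathbf 1,H_{p-3})$.

On linear functions $\phi$ of a matrix, $(\partial_x\phi)(g)=\phi(xg)$. Therefore $\partial_x\tau=\xi(x)$. Since $\sum e_i^2=\frac32$ as a matrix, we also have $\mathrm{div}\,\xi=\frac32\tau$. The Leibniz rule and (4) give
$$2\,\mathrm{div}(t^j\xi)=jt^{j-1}(\tau^2-4)+3\tau t^j=(4j+6)t^j+(j+3)t^{j+1}.$$
Suppose $\mathrm{div}\big(\sum_{j\le h}a_jt^j\xi\big)$ is constant. Then
$$(4j+6)a_j+(j+2)a_{j-1}=0\qquad(1\le j\le h).$$
Here $h\ge1$, and $4h+6=2p=0$ in $k$, while $j+2\ne0$ for $1\le j\le h$. So $a_{h-1}=0$, and descending gives $a_0=0$. The constant is $3a_0=0$. ∎

## 4. Proof of Theorem 2(a)

Let $\mathcal D$ be a minimal extension of $\mathcal V$, with braiding $c$. We use the standard action of the coend by monodromy (see [Ly, S]). For $Y\in\mathcal D$, the morphisms
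$$(\mathrm{ev}_X\otimes1)(1\otimes c_{Y,X}c_{X,Y}):X^*\otimes X\otimes Y\to Y\qquad(X\in\mathcal V)$$
define a natural action $\mu_Y:H\otimes Y\to Y$. The hexagon axioms give
$$\mu_{Y\otimes Z}=(\mu_Y\otimes\mu_Z)(1\otimes c_{H,Y}\otimes1)(\Delta\otimes1\otimes1).\tag{5}$$
We have $\mathfrak mY=0$ exactly when $Y\in\mathcal V'=\mathcal V$. In particular, $\mathcal D$ is an $H$-linear $\mathcal V$-module category.

### Step 1. The objects killed by $\mathfrak m^{p+1}$

Every simple object $X\in\mathcal D$ is killed by $\mathfrak m$, so it lies in $\mathcal V$. If $P$ is its projective cover in $\mathcal D$, then $P/\mathfrak mP$ is its projective cover in $\mathcal V$. Lemma 2.1 gives $d(P)\le d(H)d(P/\mathfrak mP)$. Multiplying by $d(X)$ and summing over $X$ gives $d(\mathcal D)\le d(\mathcal V)^2$. This is an equality by (F1), so all projective objects are flat.

For $0\le j\le p$ we construct $P_j\in\mathcal D$ which is killed by $\mathfrak m^{j+1}$, is flat over $H_j$, and satisfies $P_j/\mathfrak mP_j=\mathbf 1$. Take $P_0=\mathbf 1$.

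Suppose $P_{j-1}$ is given, and let $P$ be the projective cover of $\mathbf 1$ in $\mathcal D$. Choose a surjection $P\to P_{j-1}$, with kernel $Y$. In $\mathcal V$ there is an exact sequence
$$0\to Z\to Y/\mathfrak mY\to\Omega\to0,\qquad Z=(Y\cap\mathfrak mP)/\mathfrak mY,\quad\Omega=\ker(P/\mathfrak mP\to\mathbf 1).$$
Flatness of $P$ gives
$$\mathfrak mP/\mathfrak mY=\mathfrak m\otimes_HP_{j-1}=(\mathfrak m/\mathfrak m^{j+1})\otimes_{H_{j-1}}P_{j-1}.$$
The kernel of the map from this object to $P_{j-1}$ is $Z$. By flatness of $P_{j-1}$, we get $Z\cong\mathfrak m^j/\mathfrak m^{j+1}=S^j\mathfrak g$.

By Lemma 3.1(c), $\mathrm{Ext}^1_{\mathcal V}(\Omega,Z)=\mathrm{Ext}^2_{\mathcal V}(\mathbf 1,Z)=0$. Let $Y_1\subset Y$ be the preimage of a complement to $Z$, and put $P_j=P/Y_1$. This is an extension of $P_{j-1}$ by $Z$, so it is killed by $\mathfrak m^{j+1}$ and $d(P_j)=d(H_j)$. Since $Y_1$ surjects onto $\Omega$, we have $P_j/\mathfrak mP_j=\mathbf 1$. Lemma 2.1 shows that $P_j$ is flat over $H_j$.

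By Lemma 2.2, $\Psi=-\otimes_{H_p}P_p$ identifies $\mathcal V_{H_p}$ with the category of objects of $\mathcal D$ killed by $\mathfrak m^{p+1}$. It respects the actions of $\mathcal V$ and $H$. Let $\Phi$ be its inverse.

Put $U_j=\Psi(H_j^*)$ for $j\le p$. This is the largest subobject of $U_p$ killed by $\mathfrak m^{j+1}$. If $\mathfrak m^{p+1}Y=0$, then
$$\mathrm{Hom}_{\mathcal D}(Y,U_p)=\mathrm{Hom}_{\mathcal V}(\Phi Y,\mathbf 1).\tag{6}$$
In particular:

$(*)$ For $X\in\mathcal V$, every morphism $X\otimes U_j\to U_p$ equals $\mu_{U_j}(f\otimes1)$ for a unique $f:X\to H_j$.

Put $M=U_1$. It is an extension
$$0\to\mathbf 1\xrightarrow{u}M\xrightarrow{\pi}\mathfrak g\to0.$$
Its largest subobject in $\mathcal V$ is $\mathbf 1$, so the extension is not split. The action of $H$ on it is
$$\mu_M=\varepsilon\otimes1+u\,\beta\,(\mathrm{pr}\otimes\pi).\tag{7}$$

By (5), $M\otimes U_j$ is killed by $\mathfrak m^{j+2}$. The inclusion $U_{p-1}\subset U_p$ extends along $u\otimes1$ to a morphism
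$$\rho:M\otimes U_{p-1}\to U_p.$$
Indeed, by (6) the obstruction lies in $\mathrm{Ext}^1_{\mathcal V}(\mathfrak g\otimes H_{p-1}^*,\mathbf 1)=\mathrm{Ext}^1_{\mathcal V}(\mathbf 1,\mathfrak g\otimes H_{p-1})$. This group vanishes by Lemmas 3.1(c) and 3.2. Note that $\rho(M\otimes U_j)\subset U_{j+1}$.

### Step 2. The obstruction vanishes

Filter $M$ by $\mathbf 1\subset M$, and put $\bar M=\mathrm{gr}\,M=\mathbf 1\oplus\mathfrak g$. The braiding $c=c_{M,M}$ induces the symmetry on $\bar M\otimes\bar M$. So $M\otimes M=S\oplus\Lambda$ is the sum of the generalized eigenspaces of $c$ for $1$ and $-1$, with $\mathrm{gr}\,S=S^2\bar M$ and $\mathrm{gr}\,\Lambda=\Lambda^2\bar M$.

The image of $u\otimes1+1\otimes u$ is a copy of $M$ in $S$, with quotient $S^2\mathfrak g$. The map $c-1$ vanishes on this subobject and on this quotient. So $(c-1)|_S$ comes from a morphism $S^2\mathfrak g\to M$. The image of that morphism is in $\mathcal V$, so it lies in $\mathbf 1$. By (2), there is $\lambda\in k$ with
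$$(c-1)|_S=\lambda\,(u\otimes u)\,\beta\,(\pi\otimes\pi).\tag{8}$$

**Claim:** $\lambda=0$.

Let $\rho_i:M^{\otimes i}\otimes U_{p-i}\to U_p$ be the iterates of $\rho$. The morphism $\rho_2((c-1)\otimes1)$ vanishes when either factor $M$ is restricted to $\mathbf 1$. By $(*)$, it is the action of a morphism
$$f:\mathfrak g\otimes\mathfrak g\to H_{p-2}.$$
By (8), $f|_{S^2\mathfrak g}=\lambda\beta$.

Let $c_1,c_2$ be the braid generators acting on $M^{\otimes3}\otimes U_{p-3}$, and put $b_i=\rho_3c_i-\rho_3$. Thus $b_1$ applies $\rho$ to the last two factors and then acts by $f$ of the first two. The map $b_2$ first acts on $U_{p-3}$ by $f$ of the second and third factors, and then applies $\rho$.

Like every morphism in $\mathcal D$, the map $\rho$ commutes with the action of $H$. Hence (5) and (7) give the Leibniz rule
$$b_1=b_2c_1c_2+\delta.\tag{9}$$
Here $\delta:\mathfrak g^{\otimes3}\to H_{p-3}$ is given by $\delta(x,y,z)=\partial_zf(x,y)$, and the same letter denotes its action on $U_{p-3}$.

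Expanding $\rho_3c_1c_2c_1=\rho_3c_2c_1c_2$ gives
$$b_1+b_2c_1+b_1c_2c_1=b_2+b_1c_2+b_2c_1c_2.$$
Eliminating $b_2$ by (9), we obtain
$$b_1(c_2c_1-c_2^{-1}c_1^{-1})-b_1(c_2-c_2^{-1})+\delta(1-c_2^{-1}+c_2^{-1}c_1^{-1})=0.\tag{10}$$

For $X\in\mathcal V$ there is a unique $\kappa_X:\mathfrak g\otimes X\to X$, natural in $X$, such that
$$c_{M,X}-c_{X,M}^{-1}=(1\otimes u)\,\kappa_X\,(\pi\otimes1).$$
This holds because $X$ centralizes both $\mathbf 1$ and $\mathfrak g$. Now $c_2c_1=c_{M,M\otimes M}$ and $c_2^{-1}c_1^{-1}=c_{M\otimes M,M}^{-1}$. By naturality of the braiding and the uniqueness in $(*)$, equation (10) becomes
$$f\kappa_{\mathfrak g\otimes\mathfrak g}-f(1\otimes\kappa_{\mathfrak g})+\delta(1-s_2+s_2s_1)=0\tag{11}$$
in $\mathrm{Hom}(\mathfrak g^{\otimes3},H_{p-3})$, where the $s_i$ are the symmetries of $\mathcal V$.

Choose an isomorphism $\iota:\mathfrak g\to\Lambda^2\mathfrak g$. We evaluate the three terms of (11) on the generator $\sum\iota(e_i)\otimes e_i=\sum e_i\otimes\iota(e_i)$ of $\Lambda^3\mathfrak g\cong\mathbf 1$.

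* The first term vanishes. By naturality, $\kappa_{\mathfrak g\otimes\mathfrak g}$ maps $\Lambda^3\mathfrak g$ into $\Lambda^2\mathfrak g$, and $\mathrm{Hom}(\mathbf 1,\mathfrak g)=0$.
* We have $\kappa_{\mathfrak g}\ne0$, since $\mathfrak g$ generates $\mathcal V$ and $M\notin\mathcal V'$. By (2), $\kappa_{\mathfrak g}\iota$ is a nonzero scalar $\kappa$. The second term gives $-\kappa\sum f(e_i,e_i)=-3\kappa\lambda$.
* The third term gives $3\,\mathrm{div}(f\iota)$.

Hence $\mathrm{div}(f\iota)=\kappa\lambda$. Lemma 3.3 proves the claim.

It follows that $c=1$ on $S$ and that $\mathrm{im}(c-1)=\Lambda$.

### Step 3. A Poincaré–Birkhoff–Witt theorem

Let $D=\bigoplus D_j$ be the tensor algebra of $M$ modulo the ideal generated by $\Lambda$. Then $D_j$ is the object of braid group coinvariants of $M^{\otimes j}$, so $D$ is commutative. We show that the natural surjections $S^j\bar M\to\mathrm{gr}\,D_j$ are isomorphisms. This is clear for $j\le2$.

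For $j=3$, let $\mathcal A\subset\mathrm{End}(M^{\otimes3})$ be the algebra generated by $c_1,c_2$. The elements $c_i^2-1$ lower the filtration, so they generate a nilpotent ideal. Thus every simple $\mathcal A$-module is a representation of the symmetric group $S_3$.

Consider an extension, in either order, of the trivial $\mathcal A$-module and a simple module $T$. By Step 2, $c_i$ is the identity on its generalized $1$-eigenspace. Its generalized $(-1)$-eigenspace is isomorphic to that of $T$, so $c_i=-1$ there. The extension is therefore a representation of $S_3$, and it splits because $p\ge5$.

So the trivial module forms a block $k$ of $\mathcal A$. Its central idempotent $e$ satisfies $ec_i=e$ and acts on $\bar M^{\otimes3}$ as the symmetrizer. Hence $D_3$ surjects onto $eM^{\otimes3}$, which has dimension $d(S^3\bar M)$. This settles $j=3$.

For $j\ge4$ we adapt the Koszul deformation argument of [BG]. Put $K=(\Lambda\otimes M)\cap(M\otimes\Lambda)$. Then $\mathrm{gr}\,K\subset\Lambda^3\bar M$. Equality holds, because the case $j=3$ gives
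$$d(K)=2d(\Lambda)d(M)-d(M)^3+d(D_3)=d(\Lambda^3\bar M).$$
Multiplication defines a complex of filtered objects
$$K\otimes D_{j-3}\xrightarrow{\alpha}\Lambda\otimes D_{j-2}\xrightarrow{\gamma}M\otimes D_{j-1},\qquad\mathrm{coker}\,\gamma=D_j.$$
By induction, its associated graded is the Koszul sequence of Lemma 3.1(b), up to nonzero scalars in the differentials. Passing to the associated graded cannot increase the dimension of an image. So
$$d(\mathrm{im}\,\gamma)\le d(\Lambda\otimes D_{j-2})-d(\mathrm{im}\,\alpha)\le d(\Lambda\otimes D_{j-2})-d(\mathrm{im}\,\mathrm{gr}\,\alpha)=d(\mathrm{im}\,\mathrm{gr}\,\gamma).$$
Thus $d(D_j)\ge d(S^j\bar M)$, as required.

Consequently, multiplication by $u$ embeds $D_j$ in $D_{j+1}$ with cokernel $S^{j+1}\mathfrak g$. By Lemma 3.1(a),
$$B=D/(u-1)=\varinjlim D_j$$
is a commutative algebra in $\mathcal D$ with $d(B)=d(\mathcal V)$. In particular, $B\ne0$.

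### Step 4. Induction on $n$

We show by induction on $n$ that $\mathcal D$ has a Lagrangian algebra. The case $n=0$ is trivial.

Let $A$ be a simple quotient algebra of $B$. The map $M\to A$ extends the unit of $A$. Since $u$ is not split, $A\ne\mathbf 1$. Multiplication $M\otimes A\to A$ splits $u\otimes1$, so
$$M\otimes A\cong(\mathbf 1\oplus\mathfrak g)\otimes A\tag{12}$$
as $A$-modules.

Let $\mathcal K$ be the tensor subcategory generated by $\mathcal V$ and $M$. It contains $A$. By (12), the free module functor $\mathcal V\to\mathcal K_A$ is surjective. By (V3) it is an equivalence. Hence $d(\mathcal K)=d(A)d(\mathcal V)$.

By (F1), $\mathcal K'\subset\mathcal V$ has dimension $d(\mathcal V)/d(A)<d(\mathcal V)$. So $\mathcal K'=\mathrm{Ver}^+_{p^m}$ with $m<n$. It centralizes $A$, so the free module functor embeds it in $\mathcal D_A^{\rm loc}$ as a braided subcategory. Since $d(\mathcal D_A^{\rm loc})=d(\mathcal K')^2$, this subcategory is Lagrangian. By induction and (F2), $\mathcal D$ has a Lagrangian algebra $L$.

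For any such $L$, the free module functor $\mathcal V\to\mathcal D_L$ is an embedding by (V3), and an equivalence by dimension. Therefore
$$\mathcal D\simeq Z(\mathcal D_L)\simeq Z(\mathcal V).$$
The half-braiding between free modules $X\otimes L$ and $Y\otimes L$ is induced by $c_{X,Y}$. So this equivalence restricts to the standard embedding $\mathcal V\to Z(\mathcal V)$. ∎

**Corollary 4.1.** *$Z(\mathrm{Ver}_p^+)$ has a unique Lagrangian algebra up to isomorphism.*

*Proof.* For $n=1$, Step 4 gives $\mathcal K'=\mathrm{Vec}$. So $d(A)=d(\mathcal V)=d(B)$, and $B$ is simple.

Let $L$ be any Lagrangian algebra. The category $\mathcal D_L\simeq\mathcal V$ is semisimple, so $u\otimes1:L\to M\otimes L$ splits. This gives a map $M\to L$ extending the unit, and hence an algebra map $B\to L$. It is injective by simplicity, and an isomorphism by dimension. ∎

## 5. Proofs of Theorems 2(b) and 1

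A minimal extension of $\mathrm{sVec}$ is $\mathbb Z/2$-graded by the double braiding with $\Pi$, with trivial component $\mathrm{sVec}$. So it is semisimple of dimension $4$, and is pointed or of Ising type. The classification in [K] and [DGNO, Appendices A and B], which is the same in every characteristic other than $2$, gives eight extensions of each kind.

**Proof of Theorem 2(b).** Let $\mathcal D$ be a minimal extension of $\mathcal V\boxtimes\mathrm{sVec}$. Put $\mathcal D_1=\mathrm{sVec}'$, so that $d(\mathcal D_1)=2d(\mathcal V)^2$. As in Section 4, $H$ acts on $\mathcal D_1$. The objects killed by $\mathfrak m$ now form $\mathcal V\boxtimes\mathrm{sVec}$.

Let $P\in\mathcal D_1$ be an indecomposable projective. Then $P/\mathfrak mP$ lies in $\mathcal V$ or in $\mathcal V\otimes\Pi$. Each $\mathfrak m^jP/\mathfrak m^{j+1}P$ is a quotient of $S^j\mathfrak g\otimes P/\mathfrak mP$, so it lies in the same component. Hence
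$$\mathcal D_1=\mathcal D_0\oplus(\mathcal D_0\otimes\Pi),$$
where $\mathcal D_0$ is the tensor subcategory of objects of $\mathcal D_1$ with all composition factors in $\mathcal V$. In particular, $d(\mathcal D_0)=d(\mathcal V)^2$.

Put $\mathcal I=\mathcal D_0'$. By (F1), $d(\mathcal I)=4$ and $\mathcal I\cap\mathcal D_1=\mathcal D_1'=\mathrm{sVec}$. Thus $\mathcal I\cap\mathcal D_0=\mathrm{Vec}$. It follows that $\mathcal D_0$ and $\mathcal I$ are non-degenerate and that the braided functor $\mathcal D_0\boxtimes\mathcal I\to\mathcal D$ is fully faithful. It is an equivalence by dimension.

By part (a), $\mathcal D_0\simeq Z(\mathcal V)$. Conversely, each $Z(\mathcal V)\boxtimes\mathcal I$ is a minimal extension, and the construction above recovers $\mathcal I\in\mathrm{Mext}(\mathrm{sVec})$ from it. ∎

**Proof of Theorem 1.** By [CF, OAI], there is a symmetric tensor functor $\mathcal E\to\mathrm{Ver}_{p^n}$ for some $n$. If $\mathcal E$ is even, choose it to land in $\mathrm{Ver}^+_{p^n}$. By (V3), its image is $\mathrm{Ver}^+_{p^m}$ in the even case and $\mathrm{Ver}^+_{p^m}\boxtimes\mathrm{sVec}$ otherwise, for some $m\ge0$.

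Let $A\in\mathcal E$ be the corresponding algebra. By (1) and Theorem 2,
$$\mathcal D_A^{\rm loc}\simeq Z(\mathrm{Ver}^+_{p^m})\boxtimes\mathcal I,$$
where $\mathcal I=\mathrm{Vec}$ in the even case and $\mathcal I\in\mathrm{Mext}(\mathrm{sVec})$ otherwise. Let $L$ be a Lagrangian algebra in the first factor. By (F2), $\mathcal D_L^{\rm loc}\simeq\mathcal I$ and $\mathcal D\boxtimes\mathcal I^{\rm rev}\simeq Z(\mathcal D_L)$. ∎

## 6. Proof of Theorem 3

Here $\mathcal V=\mathcal E_A$ is $\mathrm{Vec}$ or $\mathrm{Ver}_p^+$, so it is semisimple. Put $R=A\otimes A$. As an abelian category, $\mathcal T=\mathcal E_R$.

Regard $R$ as an algebra in $\mathcal V$ through its first factor. Its nontrivial simple summands have finite symmetric algebras [EOV], so they generate a nilpotent ideal. The quotient is an ordinary finite-dimensional commutative algebra. Hence there is a nilpotent ideal $\mathfrak n\subset R$ with
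$$R=\prod_{\gamma\in\Gamma}R_\gamma,\qquad R/\mathfrak n=\prod_{\gamma\in\Gamma}A_\gamma,\qquad\Gamma=\mathrm{Aut}_{\rm alg}(A).$$
Here $R_\gamma$ is local, and $A_\gamma$ is $A$ with the quotient map $a\otimes b\mapsto a\gamma(b)$.

We also need the following observation.

$(**)$ The natural endomorphisms of $N_1\otimes_A\cdots\otimes_AN_j$ that commute with the $\mathcal E$-action in each variable are exactly the elements of $C^j$.

Indeed, every bimodule $N$ is a quotient of $N\otimes R$, so such an endomorphism is determined by its value at $N_1=\dots=N_j=R$. This value is an endomorphism of $A^{\otimes(j+1)}$. Naturality for the multiplication $R\otimes R\to R$ makes it $A^{\otimes(j+1)}$-linear.

### The categories $Z(\mathcal T^\omega)$

The pentagon axiom for $\mathcal T^\omega$ is the cocycle equation. Using the evaluation and coevaluation of $\mathcal T$, the zigzag composites in $\mathcal T^\omega$ are actions of units of $C^1$. These units are obtained from $\omega^{\pm1}$ by multiplying its first and third factors, and its second and fourth factors. Since the zigzags are invertible, $\mathcal T^\omega$ is rigid. Its dimension is $d(\mathcal T)=d(\mathcal E)$.

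Morita invariance of the center gives a braided embedding $\mathcal E\to Z(\mathcal E)\simeq Z(\mathcal T)$, $E\mapsto E\otimes A$. A normalized cocycle acts trivially whenever one argument has the form $E\otimes A$. So the same half-braidings embed $\mathcal E$ in $Z(\mathcal T^\omega)$. By (F1), this is a minimal extension.

### Surjectivity

Let $\mathcal D\in\mathrm{Mext}(\mathcal E)$. By (1) and Theorem 2(a), $\mathcal D_A^{\rm loc}\simeq Z(\mathcal V)$. Let $L$ be its Lagrangian algebra and put $\mathcal C=\mathcal D_L$. Then $\mathcal D\simeq Z(\mathcal C)$ and $d(\mathcal C)=d(\mathcal E)$.

Each $X\in\mathcal C$ has two actions $\ell_X,r_X:A\otimes X\to X$. They are the composites of the right action with $c_{X,A}^{-1}$ and $c_{A,X}$, respectively. They make $\mathcal C$ an $R$-linear $\mathcal E$-module category. Write $XY=X\otimes_LY$. Using the central structure to move $A$, we have
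$$\ell_{XY}=\ell_X\otimes1,\qquad r_X\otimes1=1\otimes\ell_Y,\qquad r_{XY}=1\otimes r_Y.\tag{13}$$

The objects killed by $\mathfrak n$ form $\mathcal C_0=\bigoplus_\gamma\mathcal C^\gamma$, where $\mathcal C^\gamma$ is defined by $r_X=\ell_X(\gamma\otimes1)$. By (13), and because duality exchanges $\ell$ and $r$, this is a $\Gamma$-graded tensor subcategory.

The equation $\ell_X=r_X$ says that $X$ is local over $A$. So $\mathcal C^1=(\mathcal D_A^{\rm loc})_L=\mathcal V$. The unit of $\mathcal C_0$ is therefore projective in $\mathcal C_0$, and $\mathcal C_0$ is semisimple. Each nonzero $\mathcal C^\gamma$ is an indecomposable $\mathcal V$-module category.

We claim that each nonzero $\mathcal C^\gamma$ contains an invertible object $X_\gamma$. If $\mathcal V=\mathrm{Vec}$, any simple object works.

If $\mathcal V=\mathrm{Ver}_p^+$, then $W$ acts on the simple objects of $\mathcal C^\gamma$ by the adjacency matrix of a connected graph of norm $2\cos(\pi/p)$. By the classification of graphs of norm less than $2$, and since $p$ is odd, this graph is either a path with $p-1$ vertices or a path with $(p-1)/2$ vertices and a loop at one end. Let $X$ be an end vertex without a loop.

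The simple objects of $\mathcal V$ are $W_0=\mathbf 1,W_1=W,\dots,W_{(p-3)/2}$, with $W\otimes W_j=W_{j-1}\oplus W_{j+1}$ for $0<j<(p-3)/2$. So $W_jX$ is the vertex at distance $j$ from $X$. Thus $\mathrm{Hom}(W_j,XX^*)=0$ for $j>0$, and $XX^*=\mathbf 1$. This proves the claim.

It follows that $\mathcal C^\gamma=\mathcal VX_\gamma$. The object $X_\gamma$ is unique, because $\mathcal V$ has no nontrivial invertible objects.

For a simple $X\in\mathcal C^\gamma$, its projective cover $P(X)$ in $\mathcal C$ satisfies $P(X)/\mathfrak nP(X)=X$. Lemma 2.1 for $R_\gamma$, with $r=d(X)/d(A)$, gives $d(P(X))\le d(X)d(R_\gamma)/d(A)$. Therefore
$$d(\mathcal C)\le\sum_{\gamma:\ \mathcal C^\gamma\ne0}\frac{d(\mathcal V)d(R_\gamma)}{d(A)}\le d(\mathcal V)d(A)=d(\mathcal E).$$
Equality holds throughout. So every $\mathcal C^\gamma$ is nonzero, and $P=\bigoplus_\gamma P(X_\gamma)$ is flat. By Lemma 2.2, $\Phi=\underline{\mathrm{Hom}}(P,-)$ is an equivalence of $\mathcal E$-module categories $\mathcal C\to\mathcal T$.

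Choose isomorphisms $X_{\gamma\eta}\to X_\gamma X_\eta$. By projectivity, the resulting map $P\to\bigoplus_{\gamma,\eta}X_\gamma X_\eta$ lifts to $\Delta:P\to PP$. Tensoring evaluation maps and precomposing with $\Delta$ gives, by (13), a natural bimodule map
$$J_{X,Y}:\Phi X\otimes_A\Phi Y\to\Phi(XY).$$
It commutes with the $\mathcal E$-action in both variables.

For $X=X_\gamma$ and $Y=X_\eta$, it is a nonzero map $A_\gamma\otimes_AA_\eta\to A_{\gamma\eta}$ between simple bimodules, so it is invertible. Every simple object of $\mathcal C$ is a summand of some $E\otimes X_\gamma$. So $J$ is invertible on simple objects, and by exactness on all objects.

Transport the associator of $\mathcal C$ along $(\Phi,J)$. By $(**)$ and the pentagon axiom, the result is a cocycle $\omega\in(C^3)^\times$. After multiplying $J$ by a 2-cochain, we may assume that $\omega$ is normalized.

We obtain a tensor equivalence $\mathcal C\simeq\mathcal T^\omega$. It identifies the central functors from $\mathcal E$, because $J$ commutes with the $\mathcal E$-action in both variables. Hence $\mathcal D\simeq Z(\mathcal T^\omega)$ as minimal extensions.

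### Injectivity

The class $[\omega]$ just constructed depends only on $\mathcal D\in\mathrm{Mext}(\mathcal E)$. Indeed, $L$ is unique as an $A$-algebra by Corollary 4.1, and $L=A$ if $\mathcal V=\mathrm{Vec}$. The object $P$ is unique up to isomorphism. By $(**)$, two choices of $J$ differ by a 2-cochain.

Apply the construction to $\mathcal D=Z(\mathcal T^\omega)$. Take for $L$ the algebra of the forgetful functor, with $A\to L$ adjoint to the multiplication $A\otimes A\to A$. Then $\mathcal C=\mathcal T^\omega$, and $\ell,r$ are the given bimodule actions. We may take $P=R$ and $\Delta(a\otimes b)=a\otimes1\otimes b$. With these choices $\Phi$ and $J$ are identities, so the construction returns $[\omega]$. ∎

## 7. Proof of Proposition 4

Let $E$ be the supersingular elliptic curve in characteristic $2$. Choose $i\in\mathrm{Aut}(E)$ with $i^2=-1$; its dual isogeny is $-i$. The group scheme $K_j=\ker(1+i)^j$ has coordinate ring $k[t]/(t^{2^j})$. We have $K_2=E[2]$ and $K_4=E[4]$. Let $e_m$ be the Weil pairing on $E[m]$.

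The symmetric bicharacter $\chi(x,y)=e_4(x,iy)$ defines a braided category $\mathcal B=\mathrm{Coh}(K_4,\chi)$, with trivial associator. Its double braiding $\chi^2$ has radical $K_2$, and $\chi$ is trivial on $K_2$. So $\mathcal B'=\mathrm{Coh}(K_2)$ is Tannakian.

Let $A$ be the regular algebra of $\mathcal B'$, and put $\mathcal D=\mathcal B_A$. A module that centralizes all free modules has its underlying object in $\mathcal B'$. So $\mathcal D$ is non-degenerate, of dimension $4$.

As an abelian category, $\mathcal D=\mathrm{Coh}(K_4/K_2)$ is the category of $k[t]/(t^4)$-modules. It therefore has only one tensor subcategory of dimension $2$, namely $\mathcal E=\mathrm{Coh}(K_3,\chi)_A$.

For $x,y\in K_4$ we have $\chi((1+i)x,(1+i)y)=e_2(2x,2iy)$. So $\chi|_{K_3}$ is pulled back, along the surjection $1-i:K_3\to K_2$, from
$$e_2(x,iy)=e_2(x,y)\,e_2(x,(i-1)y).\tag{14}$$
In particular $\chi^2=1$ on $K_3$. Thus $\mathcal E$ is symmetric, and hence Lagrangian.

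The first factor in (14) is the commutator pairing of the theta group of $\mathcal O_E(2[0])$ [Mu, §23]. This central extension of $K_2$ by $\mathbb G_m$ has a scheme-theoretic section, since $K_2$ is local. Twisting by the resulting 2-cocycle removes the first factor.

The second factor descends to a nontrivial bicharacter of $K_2/K_1\cong\alpha_2$. So $\mathrm{Coh}(K_3,\chi)$ has a surjective symmetric tensor functor to $\mathrm{Coh}(\alpha_2,1+t\otimes t)=\mathrm{Ver}_4^+$, which is not Tannakian [BEO].

The target of a surjective symmetric tensor functor from a Tannakian category is Tannakian: by (F3) it is the category of modules over a finite commutative algebra, and a $k$-point of that algebra gives a fiber functor. Therefore $\mathrm{Coh}(K_3,\chi)$ is not Tannakian. Since it maps to $\mathcal E$, neither is $\mathcal E$.

Suppose $\mathcal D\simeq Z(\mathcal C)$. Then $\mathcal C$ has dimension $2$ and one simple object. So it is the representation category of a two-dimensional, hence commutative, quasi-Hopf algebra. That is, $\mathcal C=\mathrm{Coh}(G,\omega)$ for a group scheme $G$ of order $2$ and a 3-cocycle $\omega$. Then $\mathcal D$ contains the Tannakian subcategory $\mathrm{Rep}\,G$ of dimension $2$. This subcategory must be $\mathcal E$, a contradiction. ∎

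## References

[BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023); arXiv:2003.10499.

[BG] A. Braverman, D. Gaitsgory, *Poincaré–Birkhoff–Witt theorem for quadratic algebras of Koszul type*, J. Algebra 181 (1996).

[CF] K. Coulembier, J. Flake, *The Benson–Etingof–Ostrik conjecture for finite tensor categories*, arXiv:2610.04096.

[CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).

[E] P. Etingof, *Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic*, Adv. Math. 327 (2018).

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[EOV] P. Etingof, V. Ostrik, S. Venkatesh, *Computations in symmetric fusion categories in characteristic p*, IMRN (2017).

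[G] S. Gelaki, *Minimal extensions of Tannakian categories in positive characteristic*, arXiv:2105.13436.

[GO] S. Gelaki, V. Ostrik, *On the Drinfeld center of the Verlinde category* $\mathrm{Ver}_p$, arXiv:2608.20465.

[GS] S. Gelaki, D. Sebbag, *On finite non-degenerate braided tensor categories with a Lagrangian subcategory*, arXiv:1703.05787.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[K] A. Kitaev, *Anyons in an exactly solved model and beyond*, Ann. Physics 321 (2006).

[LKW] T. Lan, L. Kong, X.-G. Wen, *Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries*, Comm. Math. Phys. 351 (2017).

[Ly] V. Lyubashenko, *Modular transformations for tensor categories*, J. Pure Appl. Algebra 98 (1995).

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[Ne] J. Newton, *Higher Verlinde categories of reductive groups*, arXiv:2601.11084.

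[Ni] D. Nikshych, *Computing the group of minimal non-degenerate extensions of a super-Tannakian category*, arXiv:2201.04076.

[OAI] OpenAI, *Fiber functors for finite symmetric tensor categories in positive characteristic*, preprint, September 2026, github.com/openai/math.

[S] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019).

[SY] K. Shimizu, H. Yadav, *Commutative exact algebras and modular tensor categories*, arXiv preprint, 2024.

[YWZ] H. Yadav, X. Wang, Q. Zhang, *Quadratic elements and Witt classes of rank-one modular tensor categories*, arXiv:2612.04962.
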